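\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\spt}{spt}

\title{Sharp Differentiability Conditions\\ for the Continuity Equation with a Non Local Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study at which initial data the semigroup of a continuity equation with non local flow is differentiable in $L^1$. Colombo, Herty and Mercier proved differentiability at data in $W^{2,1}\cap W^{1,\infty}$. Under weaker assumptions on the flow, which allow discontinuous kernels, we give a necessary and sufficient condition among all bounded $BV$ data. Every bounded $W^{1,1}$ datum satisfies it. For non degenerate convolution flows and bounded data with compact support, $W^{1,1}$ is the exact threshold. In the flat norm, instead, convolution flows yield differentiability at every bounded integrable datum. For regular kernels, this leads to optimality conditions that require no smoothness of the minimizer.

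\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 49K20, 93C20
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem in $\R^N$
\begin{equation}\label{eq:CE}
\partial_t\rho+\dv\bigl(\rho\,V(\rho)\bigr)=0,\qquad \rho(0)=\rho_o,
\end{equation}
where $V$ is a non local operator. The choice $V(\rho)=v(\int_0^1\rho\,dx)$ describes a re-entrant factory~\cite{Arm}, while $V(\rho)=v(\eta*\rho)\,\vec v(x)$ describes a crowd~\cite{CHM}. Well posedness is by now understood for large classes of convolution flows, see~\cite{KP} and, for $BV$ kernels in several dimensions,~\cite{CCS}.

Optimal control calls for the derivative of the solution $S_t\rho_o$ with respect to $\rho_o$. Colombo, Herty and Mercier constructed $S_t$ on $L^1\cap L^\infty\cap BV$ and proved in~\cite[Theorem~2.11]{CHM} that it is G\^ateaux differentiable in $L^1$ at data in $W^{2,1}\cap W^{1,\infty}$, along directions $r_o\in W^{1,1}\cap L^\infty$. The derivative solves
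\begin{equation}\label{eq:lin}
\partial_t r+\dv\bigl(r\,V(\rho)+\rho\,V'(\rho)r\bigr)=0,\qquad r(0)=r_o .
\end{equation}

Our main result, Theorem~\ref{thm:main}, identifies the points of differentiability in the whole of $L^1\cap L^\infty\cap BV$. Differentiability on a time interval holds \emph{if and only if} all the fields $V'(\rho)r$ are orthogonal to the singular part of $D\rho$ there. In particular, it holds at every bounded $W^{1,1}$ datum, in the sense of Hadamard and along all directions in $L^1$.

We then turn to convolution flows and to data that are only bounded and integrable. For $BV$ kernels, a derivative always exists in the flat norm (Theorem~\ref{thm:shift}). If the flow is non degenerate and $\rho_o$ has compact support, then at each small time the difference quotients are bounded in $L^1$ exactly when $\rho_o\in BV$, and converge exactly when $\rho_o\in W^{1,1}$ (Theorem~\ref{thm:threshold}). For regular kernels, Theorem~\ref{thm:half} decides differentiability at any single time and along any single bounded direction, down to the optimal regularity exponent $1/2$. Below this exponent we have no general criterion for degenerate flows, although the crowd model is covered by Theorem~\ref{thm:ped}.

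The later results on strong differentiability for convolution flows that we know of still ask for two derivatives of the datum. The extension to systems in~\cite[Theorem~2.2]{CL} uses $W^{2,1}\cap W^{2,\infty}$ data, and the recent $L^2$ result~\cite[Theorem~2.8]{FGIZ} on one dimensional traffic uses $W^{2,\infty}$ data. For Sobolev regularity and optimality conditions in the factory model on an interval we refer to~\cite{GKLW}. Rough solutions have been differentiated in weak topologies and for smooth kernels: in the dual of $C^{1+\alpha}$, with respect to a parameter in the flow~\cite{GHL}, and in Wasserstein spaces~\cite{BF}. For measure data, differentiability in the flat norm fails~\cite[Example~1]{GHL}. Our splitting of the derivative into a density and a shift follows an idea introduced in~\cite{BM} for local conservation laws. The equation for the shift is a linearization of the characteristics, as in~\cite{BF}.

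Section~\ref{sec:main} collects the assumptions and the statements. Sections~\ref{sec:supply} and~\ref{sec:ped} treat the two models, and all proofs are in Section~\ref{sec:proofs}.

\section{Notation and Main Results}\label{sec:main}

\subsection{Weak Solutions to~(\ref{eq:CE})}

Functions are defined on $\R^N$ and may change sign. We write $\|\cdot\|_p$ for the $L^p$ norm and $|A|$ for the Lebesgue measure, and set
\[
\cY=L^1\cap L^\infty,\qquad \|\rho\|_\cY=\max\{\|\rho\|_1,\|\rho\|_\infty\},\qquad \cX=\cY\cap BV .
\]
For $g\in BV_{loc}$, let $Dg=\nabla g\,dx+D^sg$ be the Lebesgue decomposition, $\tv(g)=|Dg|(\R^N)$ and $\tv^s(g)=|D^sg|(\R^N)$. For a Radon measure or a locally integrable function $\mu$, put
\[
\|\mu\|_*=\sup\bigl\{|\mu|(A)/(1+|A|)\colon A\text{ bounded Borel set}\bigr\}.
\]
This is a norm of $L^1+L^\infty$ type. It is at most $|\mu|(\R^N)$ and at most $\|\mu\|_\infty$, while the positive part of $|\mu|-\|\mu\|_*\,dx$ has mass at most $\|\mu\|_*$. Let $\cW$ be the Banach space of continuous vector fields $w$ with $\dv w\in L^1_{loc}$ and $\|w\|_\cW=\|w\|_\infty+\|\dv w\|_*<\infty$. Mollifying $w$, one sees that for $\rho\in\cX$ and $w\in\cW$
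\begin{equation}\label{eq:prod}
\dv(\rho w)=w\cdot D\rho+\rho\dv w,\qquad
|\dv(\rho w)|(\R^N)\le\bigl(\tv(\rho)+2\|\rho\|_\cY\bigr)\|w\|_\cW .
\end{equation}

Our first assumption on the flow is the following.
\begin{description}
\item[(H1)] For every $\beta>0$ there is $C(\beta)$ such that, for $\rho,\sigma\in\cY$ of norm at most $\beta$,
\[
\|V(\rho)\|_{W^{1,\infty}}\le C(\beta),\qquad \|V(\rho)-V(\sigma)\|_\cW\le C(\beta)\|\rho-\sigma\|_1 .
\]
If moreover $\rho\in\cX$, then $\dv V(\rho)\in BV_{loc}$ and
\[
\|D\dv V(\rho)\|_*\le C(\beta)\bigl(1+\tv(\rho)\bigr),\qquad \tv^s\bigl(\dv V(\rho)\bigr)\le C(\beta)\tv^s(\rho).
\]
\end{description}

\begin{definition}\label{def:sol}
A \emph{solution} to~\eqref{eq:CE} on $[0,T]$ is a distributional solution in $C^0([0,T];L^1)$ that is bounded in $L^\infty$. A time $T>0$ is \emph{admissible} for $\rho_o\in\cY$ if, for some $\kappa,\beta>0$, every $BV$ datum in
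\[
\cU=\{\sigma\in\cY\colon\|\sigma-\rho_o\|_1<\kappa,\ \|\sigma\|_\infty<\|\rho_o\|_\infty+\kappa\}
\]
generates a solution on $[0,T]$ bounded by $\beta$ in $\cY$.
\end{definition}

The convex set $\cU$ carries the $L^1$ distance. Some restriction on $T$ is unavoidable, since discontinuous kernels may cause blow up~\cite{CCS,KP}.

\begin{proposition}\label{prop:wp}
Let {\bf(H1)} hold. Every $\rho_o\in\cX$ generates a unique maximal solution $S_t\rho_o$, $t\in[0,T_{ex}[$. Its total variation is locally bounded in time, and $S_t\rho_o\in W^{1,1}$ either for all $t$ or for none. A time $T$ is admissible for $\rho_o\in\cY$ in each of the following cases:
\begin{enumerate}
\item $T$ is small enough, depending only on $\|\rho_o\|_\cY$;
\item $\|\dv V(\sigma)\|_\infty$ stays bounded when $\|\sigma\|_1$ does;
\item $\rho_o\in\cX$, $T<T_{ex}$ and, for all $\beta>0$, $t\le T$ and $\|\sigma\|_\cY\le\beta$,
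\[
\|\dv V(\sigma)-\dv V(S_t\rho_o)\|_\infty\le C(\beta)\|\sigma-S_t\rho_o\|_1 .
\]
\end{enumerate}
\end{proposition}

\subsection{Differentiability at $BV$ Data}

We ask only for G\^ateaux differentiability of $V$ at a point $\rho\in\cY$.
\begin{description}
\item[(H2)] For all $r\in\cY$, the limit $V'(\rho)r=\lim_{h\to0}\bigl(V(\rho+hr)-V(\rho)\bigr)/h$ exists in $\cW$ and is linear in $r$.
\end{description}
By {\bf(H1)}, $V'(\rho)$ extends to a bounded operator from $L^1$ to $\cW$.

\begin{definition}
A \emph{variation} of $\rho_o$ along $r_o\in L^1$ is a sequence $\rho_o+h_nr_n\in\cU$ generating solutions on $[0,T]$ bounded by $\beta$, with $0\ne h_n\to0$ and $r_n\to r_o$ in $L^1$. The map $S_t$ is \emph{Hadamard differentiable} at $\rho_o$ if there is a bounded linear operator $\Sigma_t$ on $L^1$ such that, for all variations, the quotients
\[
d_n(t)=\bigl(S_t(\rho_o+h_nr_n)-S_t\rho_o\bigr)/h_n
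\]
converge in $L^1$ to $\Sigma_tr_o$. It is \emph{differentiable along} $r_o$ if $\bigl(S_t(\rho_o+hr_o)-S_t\rho_o\bigr)/h$ converges in $L^1$ as $h\to0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let {\bf(H1)} hold, let $T$ be admissible for $\rho_o\in\cX$, and let {\bf(H2)} hold at $\rho(t)=S_t\rho_o$ for all $t\in[0,T]$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $t\in[0,T]$, $S_t$ is Hadamard differentiable at $\rho_o$.
\item[(b)] For all $t\in[0,T]$, $S_t$ is differentiable at $\rho_o$ along every $r_o\in C_c^\infty$.
\item[(c)] For every $r_o\in C_c^\infty$, problem~\eqref{eq:lin} has a distributional solution in $L^\infty(0,T;L^1)$.
\item[(d)] For a.e.\ $t\in[0,T]$, the measure $\bigl(V'(\rho(t))z\bigr)\cdot D^s\rho(t)$ vanishes for all $z\in L^1$.
\end{enumerate}
In this case $d_n(t)\to\Sigma_tr_o$ uniformly in $t$ and, for every $r_o\in L^1$, the map $t\mapsto\Sigma_tr_o$ is the unique distributional solution to~\eqref{eq:lin} in $L^\infty(0,T;L^1)$. Each $\Sigma_t$ is an isomorphism of $L^1$.
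\end{theorem}

Since $W^{1,1}$ is invariant by Proposition~\ref{prop:wp}, we obtain at once:

\begin{corollary}\label{cor:W11}
Under the assumptions of Theorem~\ref{thm:main}, properties (a)--(d) hold whenever $\rho_o\in W^{1,1}\cap L^\infty$.
\end{corollary}

Condition (V1) of~\cite{CHM} implies {\bf(H1)}. Condition (V4), which is stated there at non negative densities, implies {\bf(H2)} and the inequality in case~3 of Proposition~\ref{prop:wp} at those densities. Thus Corollary~\ref{cor:W11} applies on all of $[0,T_{ex}[$. Compared with~\cite[Theorem~2.11]{CHM}, it removes the hypotheses (V3) and (V5), one derivative from the datum, and all regularity from the direction.

\subsection{Differentiability at Bounded Data}

Outside $BV$ we consider convolution flows.
\begin{description}
\item[(C)] $V(\rho)(x)=\cV\bigl(x,(\eta*\rho)(x)\bigr)$, with $\eta\in(L^1\cap L^\infty\cap BV)(\R^N;\R^k)$ and $\cV\in C^2(\R^N\times\R^k;\R^N)$. The map $\cV$ and its first and second derivatives are bounded on $\R^N\times K$ for every compact $K$.
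\item[(C$^+$)] In addition, $\eta\in W^{1,1}$ and $\nabla\eta\in BV$.
\end{description}
Along a solution $\rho$ we write $u=\eta*\rho$, $w=V(\rho)$ and $b=\nabla_u\cV(x,u)$. The transported perturbation $q$ and the \emph{shift} $\xi$, a vector field, are defined by
\begin{equation}\label{eq:shift}
\left\{\begin{aligned}
&\partial_tq+\dv(qw)=0, && q(0)=r_o,\\
&\partial_t\xi+(w\cdot\nabla)\xi-(\nabla w)\xi=G, && \xi(0)=0,\\
&G=b\,\Bigl(\eta*q-\textstyle\sum_iD_i\eta*(\rho\,\xi_i)\Bigr),
\end{aligned}\right.
\end{equation}
where $w\cdot\nabla\xi_i$ stands for $\dv(\xi_iw)-\xi_i\dv w$. Recall that the \emph{flat norm} of a distribution is its supremum on the test functions $\varphi$ with $\|\varphi\|_{W^{1,\infty}}\le1$.

\begin{theorem}\label{thm:shift}
Condition {\bf(C)} implies {\bf(H1)} and {\bf(H2)}. Let it hold and let $T$ be admissible for $\rho_o\in\cY$. Then every datum in $\cU$ generates a unique solution on $[0,T]$, which is bounded by $\beta$. For all $r_o\in L^1$, system~\eqref{eq:shift} has a unique solution in $C^0([0,T];L^1)$, and for every variation along $r_o$
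\[
d_n(t)\to q(t)-\dv\bigl(\rho(t)\,\xi(t)\bigr)\quad\text{in the flat norm, uniformly in }t\in[0,T].
\]
Under {\bf(C$^+$)}, moreover, $\xi(t)\in W^{1,1}$.
\end{theorem}

We call $V$ \emph{non degenerate} at $\rho_o$ if $\{(V'(\rho_o)z)(x)\colon z\in L^1\}=\R^N$ for every $x\in\spt\rho_o$. This is always the case for the traffic flow $V(\rho)=v(\eta*\rho)$ with $N=1$, $v'<0$ and $\eta\ne0$.

\begin{theorem}\label{thm:threshold}
Let {\bf(C)} hold, let $\rho_o\in L^\infty$ have compact support and let $V$ be non degenerate at $\rho_o$. There is $t_*>0$ such that, for each fixed $t\in\,]0,t_*]$, the quotients $\bigl(S_t(\rho_o+hr_o)-S_t\rho_o\bigr)/h$, as $h\to0$,
\begin{enumerate}
\item are bounded in $L^1$ for all $r_o\in C_c^\infty$ if and only if $\rho_o\in BV$;
\item converge weakly in $L^1$ for all $r_o\in C_c^\infty$ if and only if $\rho_o\in W^{1,1}$, in which case $S_t$ is Hadamard differentiable at $\rho_o$.
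\end{enumerate}
\end{theorem}

The next result needs neither non degeneracy nor a small time.

\begin{theorem}\label{thm:half}
Let {\bf(C$^+$)} hold, let $T$ be admissible for $\rho_o\in\cY$, and assume
\begin{equation}\label{eq:half}
\|\rho_o(\cdot+z)-\rho_o\|_1=o\bigl(|z|^{1/2}\bigr)\quad\text{as }z\to0 .
\end{equation}
Fix $t\in[0,T]$ and $r_o\in\cY$. Then $S_t$ is differentiable at $\rho_o$ along $r_o$ if and only if $\dv\bigl(\rho(t)\xi(t)\bigr)\in L^1$.
\end{theorem}

\begin{proposition}\label{prop:sharp}
Even for $N=1$ and smooth $\cV$ and $\eta$, Theorem~\ref{thm:half} fails if $o$ is replaced by $O$ in~\eqref{eq:half}, and Theorem~\ref{thm:threshold} fails if one drops the non degeneracy, the smallness of $t$, or the compactness of the support.
\end{proposition}

\subsection{Optimality Conditions at Non Smooth Minimizers}

Fix $t\in[0,T]$ and $f\in C^1(\R)$ with $f(0)=0$, and let $J(\sigma)=\int f(S_t\sigma)\,\psi\,dx$.

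\begin{theorem}\label{thm:opt}
In both cases below, $\bigl(J(\rho_o+h_nr_n)-J(\rho_o)\bigr)/h_n\to J'(\rho_o)r_o$ for every variation.
\begin{enumerate}
\item The assumptions and the equivalent properties of Theorem~\ref{thm:main} hold, and $\psi\in L^\infty$. Then $J'(\rho_o)r_o=\int f'(\rho(t))\,(\Sigma_tr_o)\,\psi\,dx$.
\item {\bf(C$^+$)} holds, $T$ is admissible for $\rho_o\in\cY$, and $\psi\in W^{1,\infty}$. Then, with $\rho,q,\xi$ evaluated at time $t$,
\begin{equation}\label{eq:DJ}
J'(\rho_o)r_o=\int_{\R^N}\Bigl[f'(\rho)\,q\,\psi+f(\rho)\,\xi\cdot\nabla\psi+\bigl(f(\rho)-\rho f'(\rho)\bigr)\psi\dv\xi\Bigr]dx .
\end{equation}
\end{enumerate}
Hence, if $\rho_o$ minimizes $J$ on a convex subset $\mathcal K$ of $\cX$ (case~1) or of $\cY$ (case~2), then $J'(\rho_o)(\sigma-\rho_o)\ge0$ for all $\sigma\in\mathcal K$.
\end{theorem}

The quotients of $J$ are bounded uniformly in $t$, so these formulas may be integrated in time.

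\section{The Supply Chain Model}\label{sec:supply}

Let $N=1$ and $V(\rho)=v(\int_0^1\rho\,dx)$, with $v\in C^1(\R)$, $v>0$ and $v'<0$. The speed law $v_{\max}/(1+u)$ used in~\cite{CHM}, suitably extended to $u<0$, is an example. Conditions {\bf(H1)} and {\bf(H2)} are immediate, and all times are admissible because $\dv V=0$.

\begin{theorem}\label{thm:supply}
For every $t>0$, $S_t$ is defined on $\cY$. It is differentiable at $\rho_o\in\cY$ along all $r_o\in C_c^\infty$ if and only if $\rho_o\in W^{1,1}$, and it is then Hadamard differentiable. At no point is it Fr\'echet differentiable, even as a map from $(\cY,\|\cdot\|_\cY)$ to $L^1$.
\end{theorem}

So Hadamard cannot be replaced by Fr\'echet in Theorem~\ref{thm:main}.

\section{The Pedestrian Flow Model}\label{sec:ped}

Let $V(\rho)=v(\eta*\rho)\,\vec v$, where $v\in C^2(\R)$, $\eta\in C_c^2$ has integral $1$, and $\vec v\in C^2\cap W^{2,\infty}$ is a field of unit vectors. Then {\bf(C$^+$)} holds and all times are admissible. Theorem~\ref{thm:opt} thus gives a necessary condition at every minimizer in $\cY$ of the overcrowding cost of~\cite[Theorem~4.2]{CHM}, where the minimizer had to lie in $W^{2,1}\cap W^{1,\infty}$.

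For $N\ge2$ this flow is degenerate, and only the regularity along the walking direction matters.

\begin{theorem}\label{thm:ped}
Let $\rho_o\in\cY$. If $\dv(\rho_o\vec v)\in L^1$, then every $S_t$ is differentiable at $\rho_o$ along all $r_o\in\cY$. Conversely, let $\spt\rho_o$ be compact and $v'(\eta*\rho_o)\neq0$ on it. Then, for each small $t>0$, the differentiability of $S_t$ at $\rho_o$ along all $r_o\in C_c^\infty$ implies $\dv(\rho_o\vec v)\in L^1$.
\end{theorem}

\section{Detailed Proofs}\label{sec:proofs}

The constant $C$ may change from line to line. It never depends on $t$, $h$, $n$ or on the parameter $\eps$ of Paragraph~\ref{sub:conv}.

\subsection{Two Lemmas on the Linear Equation}

Call a field $w$ \emph{regular} if it belongs to $C^0([0,T];\cW)$ and is bounded in $W^{1,\infty}$. Its flow $X_{t,s}$ from time $s$ to time $t$ is uniformly bi-Lipschitz, and we put $X_t=X_{t,0}$. The push forward $U_{t,s}$ by $X_{t,s}$ is an isometry of the finite measures and of $L^1$, and
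\begin{equation}\label{eq:rep}
(U_{t,0}g)\circ X_t=g\,e^{-a(t)},\qquad a(t)=\int_0^t\dv w(s)\circ X_s\,ds .
\end{equation}
The equation $\partial_t\mu+\dv(\mu w)=0$ has only one solution with a given datum among families of signed measures of bounded mass~\cite[\S~8.1]{AGS}. Hence, if $\mu(t)$ and $F(t)$ are such families, $\mu$ solves $\partial_t\mu+\dv(\mu w)=F$ with datum $\mu_o$ if and only if
\begin{equation}\label{eq:Duh}
\mu(t)=U_{t,0}\,\mu_o+\int_0^tU_{t,s}F(s)\,ds\qquad\text{for a.e. }t .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $w_n,w$ be regular and uniformly bounded in $W^{1,\infty}$, with $w_n\to w$ in $C^0([0,T];\cW)$.
\begin{enumerate}
\item For $g\in L^1$, the map $(t,s)\mapsto U_{t,s}g\in L^1$ is continuous, and $U^n_{t,s}g\to U_{t,s}g$ uniformly in $(t,s)$.
\item Let $B(t)$ be a bounded, strongly measurable family of operators on $L^1(\R^N;\R^m)$ and let $F\in L^\infty(0,T;L^1)$. For $z_o\in L^1$, the system
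\[
\partial_tz_i+\dv(z_iw)=(Bz+F)_i,\qquad z(0)=z_o,
\]
has a unique solution in $L^\infty(0,T;L^1)$, and it is continuous in time. If $F=0$, the map $z_o\mapsto z(t)$ is an isomorphism.
\item Let $B_n,F_n$ be as in 2 and uniformly bounded, with $B_n(t)\to B(t)$ strongly and $F_n(t)\to F(t)$ for a.e.\ $t$, and let $z_{o,n}\to z_o$. Then the solutions associated with $w_n,B_n,F_n,z_{o,n}$ converge to $z$ in $C^0([0,T];L^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. It suffices to show that $U^n_{t_n,s_n}g\to U_{t,s}g$ when $(t_n,s_n)\to(t,s)$. The operators being isometries, we may take $g\in C^0_c$. We have
\[
U^n_{t,s}g=(g\circ X^n_{s,t})\exp\Bigl(-\int_s^t\dv w_n(\tau)\circ X^n_{\tau,t}\,d\tau\Bigr).
\]
The flows converge uniformly and are uniformly bi-Lipschitz. The exponents are bounded, and they converge in $L^1_{loc}$: replace $\dv w_n$ by $\dv w$ and approximate the latter in $L^1_{loc}$ by continuous functions. The claim follows.

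2. By~\eqref{eq:Duh}, the system is equivalent to the linear ordinary differential equation $y'=U_{0,t}BU_{t,0}\,y+U_{0,t}F$ for $y=U_{0,t}z$ in $L^1$, whose coefficients are bounded.

3. Subtracting the formulas~\eqref{eq:Duh} gives $\|z_n(t)-z(t)\|_1\le\delta_n+C\int_0^t\|z_n-z\|_1\,ds$, where $\delta_n$ is the supremum in $t$ of
\[
\|U^n_{t,0}z_{o,n}-U_{t,0}z_o\|_1+\int_0^t\Bigl(\|(B_n-B)z+F_n-F\|_1+\|(U^n_{t,s}-U_{t,s})(Bz+F)\|_1\Bigr)ds .
\]
By 1 and dominated convergence $\delta_n\to0$, and Gronwall's lemma applies.
\end{proof}

We shall use two standard facts on $BV$ functions~\cite[Theorems~3.16 and~3.96]{AFP}. If $\Phi$ is a bi-Lipschitz homeomorphism, then $|D(g\circ\Phi)|(A)\le C|Dg|(\Phi(A))$ for all Borel sets $A$. If $g$ is bounded, possibly vector valued, and $\phi\in C^1$, then $\nabla(\phi(g))=\nabla\phi(g)\nabla g$ and $|D^s\phi(g)|\le C|D^sg|$. When $g(t)\in BV_{loc}$ depends continuously on $t$ in $L^1_{loc}$, the density $\nabla g$ is measurable in $(t,x)$, as the a.e.\ limit of the mollified gradients. This ensures the measurability of the integrands below.

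\begin{lemma}\label{lem:BV}
Let $w$ be regular, with $\|D\dv w(t)\|_*$ bounded. Let $\rho_o\in\cX$ and $\rho(t)=U_{t,0}\rho_o$. Then, with $C$ depending only on $N$ and on bounds for $T$, $\|\nabla w\|_\infty$ and $\|\rho_o\|_\cY$,
\begin{align*}
\tv(\rho(t))&\le C\tv(\rho_o)+C\int_0^t\|D\dv w(s)\|_*\,ds,\\
\tv^s(\rho(t))&\le C\tv^s(\rho_o)+C\int_0^t\tv^s(\dv w(s))\,ds .
\end{align*}
There is a Lebesgue null Borel set $E$ such that $D^s\rho(t)$ is concentrated on $X_t(E)$ for every $t$.
\end{lemma}

\begin{proof}
The Radon measures $\nu_t(A)=\int_0^t|D(\dv w(s)\circ X_s)|(A)\,ds$ satisfy $|Da(t)|\le\nu_t\le\nu_T$. The first fact above gives $\|\nu_t\|_*\le C\int_0^t\|D\dv w\|_*\,ds$. Applied to null sets, it gives $\tv^s(a(t))\le C\int_0^t\tv^s(\dv w)\,ds$. By the second fact, $\tilde\rho=\rho_oe^{-a(t)}$ satisfies
\[
|\nabla\tilde\rho|\le C\bigl(|\nabla\rho_o|+|\rho_o|\,|\nabla a(t)|\bigr),\qquad |D^s\tilde\rho|\le C\bigl(|D^s\rho_o|+|D^sa(t)|\bigr).
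\]
Since $\|\rho_o\nabla a\|_1\le2\|\rho_o\|_\cY\|Da\|_*$, $\tv^s(a)\le\|Da\|_*$ and $\rho(t)=\tilde\rho\circ X_t^{-1}$, both estimates follow. For $E$ take a null set carrying the singular part of $|D\rho_o|+\nu_T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
If $\rho_1,\rho_2$ are transported by regular fields $w_1,w_2$, then
\begin{equation}\label{eq:diff}
\partial_t(\rho_2-\rho_1)+\dv\bigl((\rho_2-\rho_1)w_2\bigr)=-\dv\bigl(\rho_1(w_2-w_1)\bigr).
\end{equation}
When $\|\rho_1\|_\cY$ and $\tv(\rho_1)$ are bounded, \eqref{eq:prod} and~\eqref{eq:Duh} yield
\begin{equation}\label{eq:stab}
\|(\rho_2-\rho_1)(t)\|_1\le\|(\rho_2-\rho_1)(0)\|_1+C\int_0^t\|w_2-w_1\|_\cW\,ds .
\end{equation}

Fix $\beta>\|\rho_o\|_\cY$. For $\sigma\in C^0([0,T];L^1)$ bounded by $\beta$ in $\cY$, the field $V(\sigma)$ is regular. Let $\mathcal Q\sigma$ be the transport of $\rho_o$ by it. By~\eqref{eq:rep}, $\mathcal Q\sigma$ is bounded by $\beta$ if $T$ is small, depending only on $\beta$ and $\|\rho_o\|_\cY$. By Lemma~\ref{lem:BV} and {\bf(H1)}, for some $K\ge1$,
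\[
1+\tv(\mathcal Q\sigma(t))\le K\bigl(1+\tv(\rho_o)\bigr)+K\int_0^t\bigl(1+\tv(\sigma(s))\bigr)ds .
\]
So $\mathcal Q$ preserves the closed set of those $\sigma$ with $1+\tv(\sigma(t))\le Ke^{Kt}(1+\tv(\rho_o))$. By~\eqref{eq:stab}, it is a contraction there for the norm $\sup_te^{-\lambda t}\|\sigma(t)\|_1$ with $\lambda$ large. The fixed point is a solution, and it can be continued as long as it stays bounded in $L^\infty$. If $\rho_1$ is this solution and $\rho_2$ is any solution, both bounded by $\beta$ on $[0,T]$, then~\eqref{eq:stab} and Gronwall's lemma give
\begin{equation}\label{eq:Lip}
\|(\rho_2-\rho_1)(t)\|_1\le L\,\|(\rho_2-\rho_1)(0)\|_1,\qquad L=L\bigl(T,\beta,\tv(\rho_1(0))\bigr),
\end{equation}
whence uniqueness. Lemma~\ref{lem:BV}, {\bf(H1)} and Gronwall's lemma also give $\tv^s(S_t\rho_o)\le C\tv^s(\rho_o)$. The converse bound follows by reversing time, since $-V$ satisfies {\bf(H1)}.

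Admissibility in cases 1 and 2 is now clear from~\eqref{eq:rep}. In case 3, let $\Lambda$ bound $\|\dv V(S_t\rho_o)\|_\infty$ on $[0,T]$ and let $\beta=2(\|\rho_o\|_\cY+1)e^{(\Lambda+1)T}$. Take $\kappa\le1$ small and $\sigma\in\cU\cap\cX$. As long as $S_t\sigma$ is bounded by $\beta$, \eqref{eq:Lip} gives $\|\dv V(S_t\sigma)\|_\infty\le\Lambda+1$, so that $S_t\sigma$ is in fact bounded by $\beta/2$. It therefore extends, with the bound $\beta$, by a fixed time step, and finitely many steps reach $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ and $U$ refer to $w=V(\rho)$, and define
\[
A(t)z=\nabla\rho(t)\cdot V'(\rho(t))z+\rho(t)\dv\bigl(V'(\rho(t))z\bigr).
\]
These operators are uniformly bounded on $L^1$. They are strongly measurable, because for $z\in\cY$ the map $t\mapsto V'(\rho(t))z\in\cW$ is a pointwise limit of continuous maps. By~\eqref{eq:prod},
\begin{equation}\label{eq:split}
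\dv\bigl(\rho\,V'(\rho)z\bigr)=Az+\bigl(V'(\rho)z\bigr)\cdot D^s\rho .
\end{equation}
Let $\Sigma_tr_o$ be the solution of $\partial_tr+\dv(rw)=-Ar$ with datum $r_o$. By Lemma~\ref{lem:lin}, $\Sigma_t$ is an isomorphism of $L^1$.

Given a variation, call $\rho_n$ the corresponding solutions and put $G_n=(V(\rho_n)-V(\rho))/h_n$. By~\eqref{eq:Lip}, $d_n$ is bounded in $L^1$ and $G_n$ is bounded in $\cW$, uniformly in $t$. Moreover, for all $t$ and all $z\in L^1$,
\begin{equation}\label{eq:Had}
\limsup_n\|G_n(t)-V'(\rho(t))z\|_\cW\le C\limsup_n\|d_n(t)-z\|_1 .
\end{equation}
Indeed, for $z\in\cY$ compare $V(\rho_n)$ with $V(\rho+h_nz)$ through {\bf(H1)} and use {\bf(H2)}. The constant is $C(\beta+1)$ for every such $z$, so the general case follows by density.

\smallskip\noindent(a)$\Rightarrow$(b) is obvious.

\smallskip\noindent(b)$\Rightarrow$(c). Take $r_n=r_o$ and let $r(t)=\lim d_n(t)$. By~\eqref{eq:diff},
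\begin{equation}\label{eq:dn}
\partial_td_n+\dv\bigl(d_nV(\rho_n)\bigr)=-\dv(\rho\,G_n).
\end{equation}
By~\eqref{eq:Had} and dominated convergence, $r$ solves~\eqref{eq:lin}.

\smallskip\noindent(c)$\Rightarrow$(d). Let $r$ solve~\eqref{eq:lin} and put $\lambda=(V'(\rho)r)\cdot D^s\rho$. By~\eqref{eq:Duh} and~\eqref{eq:split}, for a.e.\ $t$,
\[
U_{0,t}r(t)-r_o+\int_0^tU_{0,s}A(s)r(s)\,ds=-\int_0^tU_{0,s}\lambda(s)\,ds .
\]
The left side is in $L^1$, while the right side is concentrated on the null set $E$ of Lemma~\ref{lem:BV}. Hence both vanish. This means that $r(t)=\Sigma_tr_o$ and $\lambda(t)=0$ for a.e.\ $t$. Now let $r_o$ range over a countable subset of $C_c^\infty$ dense in $L^1$. Its image under $\Sigma_t$ is dense in $L^1$, and (d) follows.

\smallskip\noindent(d)$\Rightarrow$(a). By~\eqref{eq:split}, $r(t)=\Sigma_tr_o$ is now the unique solution to~\eqref{eq:lin}. Let $U^n$ refer to $V(\rho_n)$. From~\eqref{eq:dn},
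\begin{align*}
d_n(t)-r(t)={}&U^n_{t,0}r_n-U_{t,0}r_o-\int_0^t(U^n_{t,s}-U_{t,s})A(s)r(s)\,ds\\
&-\int_0^tU^n_{t,s}\dv\bigl(\rho\,(G_n-V'(\rho)r)\bigr)(s)\,ds .
\end{align*}
By Lemma~\ref{lem:lin}, the terms on the first line have total norm at most $\delta_n\to0$, uniformly in $t$. So, by~\eqref{eq:prod},
\begin{equation}\label{eq:err}
\|d_n(t)-r(t)\|_1\le\delta_n+C\int_0^t\|G_n-V'(\rho)r\|_\cW\,ds .
\end{equation}
By Fatou's lemma and~\eqref{eq:Had}, the bounded function $e(t)=\limsup_n\|d_n(t)-r(t)\|_1$ satisfies $e(t)\le C\int_0^te\,ds$. Thus $e=0$. The integrand in~\eqref{eq:err} then tends to $0$ boundedly, so the convergence is uniform in $t$.
\end{proof}

\subsection{Convolution Flows}\label{sub:conv}

To treat boundedness and equi-integrability together, for $\eps\in\,]0,+\infty]$ we put $\bar\eps=\min\{\eps,1\}$ and
\[
\|g\|_{(\eps)}=\sup_{|A|\le\eps}\int_A|g|\,dx,\qquad
\Omega_g(\delta)=\bar\eps\,\delta+\sup_{|z|\le\delta}\|g(\cdot+z)-g\|_{(\eps)} .
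\]
These norms are translation invariant, $\|g\|_{(\infty)}=\|g\|_1$ and $\|g\|_{(\eps)}\le\bar\eps\|g\|_\cY$. Also, $\Omega_g(\lambda\delta)\le(1+\lambda)\Omega_g(\delta)$. Convolution with a finite measure and composition with a bi-Lipschitz homeomorphism are bounded operations for $\|\cdot\|_{(\eps)}$, uniformly in $\eps$.

Let $M_\delta g(x)$ be the mean of $|g-g(x)|$ over the ball $B(x,\delta)$, so that $\|M_\delta g\|_{(\eps)}\le\Omega_g(\delta)$. Averaging over $B(\frac{x+y}2,\frac\delta2)$ gives the classical inequality
\begin{equation}\label{eq:point}
|g(x)-g(y)|\le2^N\bigl(M_\delta g(x)+M_\delta g(y)\bigr)\qquad\text{if }|x-y|\le\delta .
\end{equation}
Hence, for bi-Lipschitz homeomorphisms $\Phi,\Psi$, with $C$ depending on their constants,
\begin{equation}\label{eq:comp}
\|g\circ\Phi-g\circ\Psi\|_{(\eps)}\le C\,\Omega_g\bigl(\|\Phi-\Psi\|_\infty\bigr).
\end{equation}
In particular, for a fixed $\gamma\in BV$ and all $\sigma\in L^\infty$, $x,x'\in\R^N$,
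\begin{equation}\label{eq:ker}
\int\bigl|\gamma(x-\Phi(y))-\gamma(x'-\Psi(y))\bigr|\,|\sigma(y)|\,dy\le C\|\sigma\|_\infty\bigl(|x-x'|+\|\Phi-\Psi\|_\infty\bigr).
\end{equation}

Assume {\bf(C)}. Then $\nabla u=D\eta*\rho$ is bounded and $\dv V(\rho)=b_0+\operatorname{tr}(b\,\nabla u)$, where $b$ and $b_0=(\dv_x\cV)(x,u)$ are bounded in $W^{1,\infty}$. Therefore, on bounded subsets of $\cY$,
\begin{align}
|\dv V(\rho_1)-\dv V(\rho_2)|&\le C\|u_1-u_2\|_\infty+C\,|D\eta|*|\rho_1-\rho_2|,\label{eq:div}\\
|D\dv V(\rho)|&\le C\,dx+C\,|D\eta|*|D\rho|\qquad\text{for }\rho\in\cX.\notag
\end{align}
Since $\|u_1-u_2\|_\infty\le\|\eta\|_\infty\|\rho_1-\rho_2\|_1$ and $|D\eta|*|\nabla\rho|\in L^1$, {\bf(H1)} holds. So does {\bf(H2)}, with $V'(\rho)r=b\,(\eta*r)$. Indeed, the quotients converge uniformly by Taylor's formula, and their divergences converge pointwise a.e., dominated by $C(|\eta|+|D\eta|)*|r|\in L^1$.

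The first estimate below is the usual comparison of characteristics, see~\cite{CCS,KP}. The last one will be used for Theorem~\ref{thm:threshold}, where the factor $t$ in front of $\Omega$ is essential.

\begin{lemma}\label{lem:mod}
Let {\bf(C)} hold and let $\rho_1,\rho_2$ be solutions on $[0,T]$ bounded by $\beta$ in $\cY$, with data $\sigma_1,\sigma_2$ and flows $X^1,X^2$. Put $\delta=\|\sigma_2-\sigma_1\|_1$, $\Delta=\bar\eps\delta+\|\sigma_2-\sigma_1\|_{(\eps)}$, $\Omega=\Omega_{\sigma_1}$ and $\Phi_t=X^2_t\circ(X^1_t)^{-1}$. Then, with $C=C(V,T,\beta)$,
\begin{gather}
\|(u_2-u_1)(t)\|_\infty\le C\delta,\qquad \|X^2_t-X^1_t\|_\infty\le Ct\delta,\label{eq:m1}\\
C^{-1}\Omega\le\Omega_{\rho_1(t)}\le C\,\Omega,\label{eq:m2}\\
\|(\rho_2-\rho_1)(t)\|_{(\eps)}\le C\bigl(\Delta+\Omega(t\delta)\bigr),\label{eq:m3}\\
\|\rho_1(t)\circ\Phi_t-\rho_1(t)\|_{(\eps)}\le C\bigl(\|(\rho_2-\rho_1)(t)\|_{(\eps)}+\Delta+t\,\Omega(t\delta)\bigr).\label{eq:m4}
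\end{gather}
\end{lemma}

\begin{proof}
As $u_i(t,x)=\int\eta(x-X^i_t(y))\sigma_i(y)\,dy$, \eqref{eq:ker} gives $\|(u_2-u_1)(t)\|_\infty\le C\delta+C\|X^2_t-X^1_t\|_\infty$. Inserting this in the equations of the characteristics, we get~\eqref{eq:m1} by Gronwall's lemma.

Let $g=\dv w_1(s)$. Then $|g(x)-g(y)|\le C|x-y|+C|\nabla u_1(s,x)-\nabla u_1(s,y)|$ and $\Omega_{\nabla u_1(s)}\le C\Omega_{\rho_1(s)}$. So, by~\eqref{eq:comp},
\begin{equation}\label{eq:star}
\|\sigma_1\,(g\circ\Phi-g\circ\Psi)\|_{(\eps)}\le C\,\Omega_{\rho_1(s)}\bigl(\|\Phi-\Psi\|_\infty\bigr).
\end{equation}
Use this with $\Phi=X^1_s(\cdot+z)$ and $\Psi=X^1_s$ to estimate the translates of $\sigma_1e^{-a_1(t)}$. By~\eqref{eq:rep} and~\eqref{eq:comp} we obtain $\Omega_{\rho_1(t)}\le C\Omega+C\int_0^t\Omega_{\rho_1(s)}\,ds$. Gronwall's lemma and time reversal give~\eqref{eq:m2}.

Finally, by~\eqref{eq:rep},
\begin{equation}\label{eq:id}
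(\rho_2-\rho_1)(t)\circ X^2_t=R(t)-\bigl(\rho_1(t)\circ\Phi_t-\rho_1(t)\bigr)\circ X^1_t,\qquad R=\sigma_2e^{-a_2}-\sigma_1e^{-a_1}.
\end{equation}
Here $|R|\le C|\sigma_2-\sigma_1|+C|\sigma_1||a_2-a_1|$ and
\[
(a_2-a_1)(t)=\int_0^t\Bigl[\dv(w_2-w_1)\circ X^2_s+\bigl(\dv w_1\circ X^2_s-\dv w_1\circ X^1_s\bigr)\Bigr]ds .
\]
Thus~\eqref{eq:div}, \eqref{eq:m1}, \eqref{eq:m2} and~\eqref{eq:star} yield
\[
\|R(t)\|_{(\eps)}\le C\Delta+C\int_0^t\|\rho_2-\rho_1\|_{(\eps)}\,ds+Ct\,\Omega(t\delta).
\]
By~\eqref{eq:comp}, the term subtracted from $R(t)$ in~\eqref{eq:id} has norm at most $C\Omega(t\delta)$, so Gronwall's lemma gives~\eqref{eq:m3}. In turn, $\|R(t)\|_{(\eps)}\le C\Delta+Ct\,\Omega(t\delta)$, and~\eqref{eq:id} gives~\eqref{eq:m4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Conditions {\bf(H1)} and {\bf(H2)} were checked above.

\smallskip\noindent\textbf{1.} \emph{Existence and continuity.} The mollifications of $\sigma\in\cU$ eventually lie in $\cU\cap W^{1,1}$, and their moduli are at most $\Omega_\sigma$. By~\eqref{eq:m3} with $\eps=\infty$, the corresponding solutions converge to a solution with datum $\sigma$. The same estimate shows uniqueness and the continuity of $S\colon\cU\to C^0([0,T];L^1)$.

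Lemma~\ref{lem:lin} applies to the equation for $\xi$, with
\[
B\xi=(\dv w)\xi+(\nabla w)\xi-b\,\textstyle\sum_iD_i\eta*(\rho\xi_i),\qquad F=b\,(\eta*q).
\]
When the data converge in $\cU$, the coefficients $\rho$, $\nabla w$ and $b$ stay bounded and converge locally in measure at each time, so the operators $B(t)$ converge strongly. Hence~\eqref{eq:shift} is uniquely solvable, $(q,\xi)$ is linear in $r_o$, and $q$, $\xi$, $\rho\xi$ depend continuously in $C^0([0,T];L^1)$ on $(\sigma,r_o)\in\cU\times L^1$.

\smallskip\noindent\textbf{2.} \emph{Data in $W^{1,1}$.} By~\eqref{eq:rep} and~\eqref{eq:Duh}, the second line of~\eqref{eq:shift} says that $Z(t)=\xi(t)\circ X_t$ solves
\begin{equation}\label{eq:Z}
\partial_tZ=(\nabla w\circ X_t)\,Z+G\circ X_t,\qquad Z(0)=0 .
\end{equation}
For a field $Y$, define $\Phi_*Y=(\nabla\Phi\,Y)\circ\Phi^{-1}$. Since $\nabla X_t$ solves the homogeneous equation, \eqref{eq:Z} is equivalent to
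\begin{equation}\label{eq:xi}
\xi(t)=\int_0^t(X_{t,s})_*G(s)\,ds .
\end{equation}
If $Y$ is bounded and $\dv(\rho(s)Y)\in L^1$, then
\begin{equation}\label{eq:Piola}
\dv\bigl(\rho(t)\,(X_{t,s})_*Y\bigr)=U_{t,s}\dv\bigl(\rho(s)Y\bigr),
\end{equation}
because both sides, tested with $\varphi$, equal $-\int\nabla(\varphi\circ X_{t,s})\cdot Y\rho(s)\,dy$.

Now let $\sigma\in\cU\cap W^{1,1}$. The time $T$ is admissible for $\sigma$, so Corollary~\ref{cor:W11} provides the derivative $r(t)=\Sigma_tr_o$. Define $\xi$ by~\eqref{eq:xi} with $G=b\,(\eta*r)$, which is bounded in $L^1\cap L^\infty$. By~\eqref{eq:Duh} and~\eqref{eq:Piola},
\begin{equation}\label{eq:rq}
r(t)=q(t)-\int_0^tU_{t,s}\dv(\rho G)(s)\,ds=q(t)-\dv(\rho\xi)(t).
\end{equation}
Substituting this in $G$ shows that $(q,\xi)$ is the solution of~\eqref{eq:shift}.

\smallskip\noindent\textbf{3.} \emph{General data.} For $\sigma_0,\sigma_1\in\cU$, let $\rho_\theta,q_\theta,\xi_\theta$ correspond to the datum $\sigma_0+\theta(\sigma_1-\sigma_0)$ and to the direction $\sigma_1-\sigma_0$. Then
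\begin{equation}\label{eq:FTC}
S_t\sigma_1-S_t\sigma_0=\int_0^1\bigl(q_\theta-\dv(\rho_\theta\xi_\theta)\bigr)(t)\,d\theta
\end{equation}
in distributions. For $\sigma_0,\sigma_1\in W^{1,1}$ this follows from steps 1 and 2 and the fundamental theorem of calculus. By step 1 it extends to $\cU$ by density. Take $\sigma_0=\rho_o$, $\sigma_1=\rho_o+h_nr_n$ and divide by $h_n$. By linearity and continuity, $d_n=\bar q_n-\dv\bar m_n$ with $\bar q_n\to q$ and $\bar m_n\to\rho\xi$ in $C^0([0,T];L^1)$. This implies convergence in the flat norm.

\smallskip\noindent\textbf{4.} \emph{Regular kernels.} Under {\bf(C$^+$)}, $w$ is bounded in $W^{2,\infty}$ and $G$ in $W^{1,1}$. By~\eqref{eq:xi}, $\xi$ is bounded in $W^{1,1}$. Taking the divergence of its equation, we find that $\zeta=\dv\xi$ solves
\[
\partial_t\zeta+\dv(\zeta w)=\zeta\dv w+\xi\cdot\nabla\dv w+\dv G,\qquad\zeta(0)=0 .
\]
When $(\sigma,r_o)$ converges, $\nabla^2w$ and $\nabla b$ stay bounded and converge locally in measure, while the convolutions in $G$ converge in $W^{1,1}$. By Lemma~\ref{lem:lin}, also $\zeta\in C^0([0,T];L^1)$ depends continuously on $(\sigma,r_o)\in\cU\times L^1$, a fact used below.
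\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
In case 1, the quotient equals $\int d_n\psi\int_0^1f'(\rho+\theta h_nd_n)\,d\theta\,dx$. The inner integral is bounded and converges in measure to $f'(\rho)$, while $d_n\to\Sigma_tr_o$ in $L^1$.

In case 2, consider first a datum in $\cU\cap W^{1,1}$. Then $\rho(t)$ and $\xi(t)$ are in $W^{1,1}\cap L^\infty$, so that
\[
f'(\rho)\dv(\rho\xi)=\dv\bigl(f(\rho)\xi\bigr)-\bigl(f(\rho)-\rho f'(\rho)\bigr)\dv\xi .
\]
Case 1, \eqref{eq:rq} and an integration by parts give~\eqref{eq:DJ}. By steps 1 and 4 above, the right side of~\eqref{eq:DJ} defines a continuous function $\ell(\sigma,r_o)$ on $\cU\times L^1$, linear in $r_o$. By density, $J(\sigma_1)-J(\sigma_0)=\int_0^1\ell\bigl(\sigma_0+\theta(\sigma_1-\sigma_0),\sigma_1-\sigma_0\bigr)d\theta$ on all of $\cU$. The quotient is thus $\int_0^1\ell(\rho_o+\theta h_nr_n,r_n)\,d\theta$, which tends to $\ell(\rho_o,r_o)$.

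For the last assertion take $r_n=\sigma-\rho_o$ and $h_n>0$.
\end{proof}

\subsection{The Regularity Thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Fix an admissible $T$. Sufficiency follows from~\eqref{eq:Lip} and Corollary~\ref{cor:W11}. For necessity, we bound the translates of $\rho(t)$ in terms of finitely many perturbed flows.

\smallskip\noindent\textbf{1.} By non degeneracy, density and compactness, there are $p_1,\dots,p_m\in C_c^\infty$ and a compact neighbourhood $K$ of $\spt\rho_o$ with the following property. For each $x\in K$, some $N$ of the Lipschitz fields $Y_j=V'(\rho_o)p_j$ form at $x$ an invertible matrix whose inverse has norm at most $C$.

Let $u^h,w^h,X^{j,h}$ refer to the datum $\rho_o+hp_j$. By~\eqref{eq:ker} and~\eqref{eq:m1}, uniformly in space,
\[
u(s)=u(0)+O(s),\qquad u^h(s)-u(s)=h\,\eta*p_j+O(s|h|).
\]
Hence $w^h(s)-w(s)=hY_j+O\bigl(|h|(s+|h|)\bigr)$. Integrating along the characteristics and using~\eqref{eq:m1} again, we see that the uniformly bi-Lipschitz maps $\Phi^j_h=X^{j,h}_t\circ X_t^{-1}$ satisfy
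\[
\Phi^j_h(x)=x+th\,Y_j(x)+O\bigl(t|h|(t+|h|)\bigr),\qquad\|\Phi^j_h-\Phi^j_{h'}\|_\infty\le Ct|h-h'| .
\]

\smallskip\noindent\textbf{2.} Let $h>0$. For $I=(j_1,\dots,j_N)$ and $\theta$ in the closed ball $B_h\subset\R^N$ of radius $h$ centered at $0$, put $\Phi^I_\theta=\Phi^{j_1}_{\theta_1}\circ\dots\circ\Phi^{j_N}_{\theta_N}$. Let $Y_I$ be the matrix with columns $Y_{j_1},\dots,Y_{j_N}$. The map $\theta\mapsto\Phi^I_\theta(x)$ has Lipschitz constant at most $Ct$, and
\[
\Phi^I_\theta(x)=x+t\,Y_I(x)\theta+O\bigl(th(t+h)\bigr).
\]
Given $x\in K$, choose $I$ with $|Y_I(x)^{-1}|\le C$. If $c,t,h$ are small, independently of $x$, and $|y-x|\le cth$, then
\[
\theta\mapsto\theta-\bigl(tY_I(x)\bigr)^{-1}\bigl(\Phi^I_\theta(x)-y\bigr)
\]
maps $B_h$ continuously into itself. By Brouwer's theorem, the image of $B_h$ under $\theta\mapsto\Phi^I_\theta(x)$ contains $B(x,cth)$. Fix such a $c$, and let $g$ be a Borel representative of $\rho(t)$ vanishing outside its support. The area formula gives
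\[
M_{cth}\,g(x)\le\frac C{|B_h|}\sum_I\int_{B_h}\bigl|g(\Phi^I_\theta(x))-g(x)\bigr|\,d\theta .
\]
For small $t$ this also holds at $x\notin K$, where the left side vanishes. Take the norm $\|\cdot\|_{(\eps)}$ and write $g\circ\Phi^I_\theta-g$ as a telescoping sum. By~\eqref{eq:point},
\[
\Omega_g(cth)\le C\bar\eps h+C\max_j\sup_{|h'|\le h}\|g\circ\Phi^j_{h'}-g\|_{(\eps)} .
\]

\smallskip\noindent\textbf{3.} Apply~\eqref{eq:m2} on the left and~\eqref{eq:m4} on the right, where $\delta\le Ch$ and $\Delta\le C\bar\eps h$. The term $Ct\,\Omega_{\rho_o}(th)$ is absorbed by the left side if $t\le t_*$, with $t_*$ independent of $h$ and $\eps$. So, for some $h_*>0$, all $h\le h_*$ and all $\eps$,
\begin{equation}\label{eq:lower}
\Omega_{\rho_o}(th)\le C\bar\eps h+C\max_j\sup_{|h'|\le h}\|S_t(\rho_o+h'p_j)-S_t\rho_o\|_{(\eps)} .
\end{equation}
If the quotients are bounded, take $\eps=\infty$. Then $\|\rho_o(\cdot+z)-\rho_o\|_1=O(|z|)$, that is, $\rho_o\in BV$.

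Suppose that they converge weakly. They are continuous in $h\ne0$, so for $0<|h|\le h_*$ they form a relatively weakly compact set. By the Dunford--Pettis theorem they are bounded and equi-integrable. By~\eqref{eq:lower}, so are the functions $(\rho_o(\cdot+z)-\rho_o)/|z|$ for small $z$. These are supported in a fixed compact set, hence weakly precompact in $L^1$, and $D\rho_o\in L^1$.
\end{proof}

Under {\bf(C$^+$)}, the perturbed solutions satisfy a continuity equation in the variable $h$.

\begin{lemma}\label{lem:h}
Let {\bf(C$^+$)} hold, let $T$ be admissible for $\rho_o\in\cY$ and let $r_o\in\cY$. For small $|h|$, let $\rho_h,q_h,\xi_h$ correspond to the datum $\rho_o+hr_o$ and the direction $r_o$, at a fixed time $t\le T$. Then $\xi_h(x)$ is bounded and Lipschitz in $(h,x)$. It is a regular field with $h$ in the role of time, and
\begin{equation}\label{eq:inh}
\partial_h\rho_h+\dv(\rho_h\xi_h)=q_h .
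\end{equation}
Moreover, $\|\xi_0-t\,V'(\rho_o)r_o\|_\infty\le Ct^2$.
\end{lemma}

\begin{proof}
With $X=X^h_s$, the source in~\eqref{eq:Z} at time $s$ and at the point $y$ is
\[
b_h(s,X(y))\int\Bigl[\eta\bigl(X(y)-X(z)\bigr)r_o(z)-\nabla\eta\bigl(X(y)-X(z)\bigr)Z_h(s,z)\,(\rho_o+hr_o)(z)\Bigr]dz .
\]
So~\eqref{eq:Z} is a linear equation whose operator and forcing term are bounded both in $L^1$ and in $L^\infty$. Picard iteration gives $\|Z_h(s)\|_\infty\le Cs$.

By~\eqref{eq:m1} and by~\eqref{eq:ker} with $\gamma=\eta$ and $\gamma=\nabla\eta$, the maps $X^h_s$, $(X^h_s)^{-1}$, $b_h$ and $\nabla w_h$ are Lipschitz in $(h,x)$. For the same reason, the sources at $(h,y)$ and $(h',y')$ differ by at most $C\bigl(|h-h'|+|y-y'|+\|(Z_h-Z_{h'})(s)\|_\infty\bigr)$. Gronwall's lemma, used with $y=y'$ and then with $h=h'$, shows that $Z_h$, and hence $\xi_h$, is Lipschitz. By step 4 of the proof of Theorem~\ref{thm:shift}, $h\mapsto\dv\xi_h\in L^1$ is continuous, so the field is regular. Equation~\eqref{eq:inh} follows from~\eqref{eq:FTC}. Finally, for $h=0$, the right side of~\eqref{eq:Z} is $V'(\rho_o)r_o+O(s)$ by~\eqref{eq:ker}, which gives the last estimate.
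\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Necessity follows from Theorem~\ref{thm:shift}. For sufficiency, write $\rho,q,\xi$ for $\rho_0,q_0,\xi_0$ in Lemma~\ref{lem:h}, and $\zeta=\dv\xi$. Let $\Phi_h$ be the flow of $\xi_h$ and $\Psi_h$ that of the autonomous field $\xi$, both starting at $h=0$. Call $P_h$ and $Q_h$ the corresponding push forwards. All expansions below hold in $L^1$.

By~\eqref{eq:inh}, \eqref{eq:Duh} and Lemma~\ref{lem:lin}, $\rho_h=P_h\rho+hq+o(h)$. For both flows, the exponent $a$ in~\eqref{eq:rep} is bounded by $C|h|$ and equals $h\zeta+o(h)$. Therefore
\[
P_h\rho=\rho\circ\Phi_h^{-1}-h\rho\zeta+o(h),\qquad Q_h\rho=\rho\circ\Psi_h^{-1}-h\rho\zeta+o(h).
\]
Since $\|\xi_h-\xi\|_\infty\le C|h|$, we have $\|\Phi_h^{-1}-\Psi_h^{-1}\|_\infty\le Ch^2$. By~\eqref{eq:comp}, \eqref{eq:m2} and~\eqref{eq:half}, it follows that $P_h\rho-Q_h\rho=o(h)$. If $\dv(\rho\xi)\in L^1$, then~\eqref{eq:Duh} gives
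\[
Q_h\rho-\rho=-\int_0^hQ_{h'}\dv(\rho\xi)\,dh'=-h\dv(\rho\xi)+o(h).
\]
Altogether, $\rho_h=\rho+h\bigl(q-\dv(\rho\xi)\bigr)+o(h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
All kernels below are in $C_c^\infty(\R)$, so all times are admissible.

\smallskip\noindent\emph{Non degeneracy and the exponent.} Let $\rho_o$ be supported in $[0,1]$ with integral $m$. Take $\eta=1$ on $[-3,3]$ and $\cV(x,u)=(u-m)^2$. Then $\rho(t)=\rho_o$, and $w$, $b$, $\xi$ vanish near $[0,1]$. For $\rho_o=\chi_{[0,1]}$, condition (d) of Theorem~\ref{thm:main} holds, so every $S_t$ is differentiable at this discontinuous datum.

Next, let $\rho_o$ be the characteristic function of $\bigcup_{k\ge1}[\frac1{2k},\frac1{2k-1}]$. The $k$-th interval and the $k$-th gap have length comparable to $k^{-2}$. Thus $\|\rho_o(\cdot-\delta)-\rho_o\|_1$ is comparable to $\sqrt\delta$ for small $\delta>0$. With $r_o=\chi_{[0,1]}$ we have $S_t(\rho_o+hr_o)=(\rho_o+hr_o)(\cdot-th^2)$. For $t>0$ the quotients tend to $r_o$ in distributions but not in $L^1$, although $\rho\xi=0$.

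\smallskip\noindent\emph{Small time.} Let $\eta=(\eta_1,\eta_2)$, with $\eta_1(z)=z$ on $[-5,5]$ and $\eta_2\ne0$ supported in $[2,3]$. Take $\cV(x,u)=1+u_2\cos(x-u_1)$ and $\rho_o=\chi_{[-1/2,1/2]}$. On $\spt\rho_o$ we have $V'(\rho_o)z=\eta_2*z$, so $V$ is non degenerate. With $y=x-t$, the solution is $\rho=\rho_o(y)$ and $w=1+(\eta_2*\rho_o)(y)\cos t$. In the variables $(t,y)$, therefore, $q$ depends on $t$ only through $\sin t$. For $|y|<1$, the equation for $\xi$ reduces to $\partial_t\xi=\cos t\;\eta_2*q$. Hence $\rho\xi=0$ at $t=\pi$. By Theorem~\ref{thm:half}, $S_\pi$ is differentiable at $\rho_o\notin W^{1,1}$ along every $r_o\in\cY$.

\smallskip\noindent\emph{Compact support.} Take $V(\rho)=\eta*\rho$ with $\eta\ne0$, and $\rho_o(x)=(1+\sin x^2)/(1+x^2)$. This datum is Lipschitz, is not in $BV$, and satisfies $\|\rho_o(\cdot+\delta)-\rho_o\|_1=O(\delta|\log\delta|)$. By~\eqref{eq:rep}, $\rho(t)\in W^{1,\infty}$. As $\xi(t)\in W^{1,1}$, Theorem~\ref{thm:half} gives differentiability for all $t$ and all $r_o\in\cY$.
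\end{proof}

\subsection{Proofs for Sections~\ref{sec:supply} and~\ref{sec:ped}}

\begin{proof}[Proof of Theorem~\ref{thm:supply}]
Solutions are the translates $\rho_o(\cdot-s(t))$ with $\dot s=v(\int_{-s}^{1-s}\rho_o\,dx)$ and $s(0)=0$. As $v>0$, $s=s(t)$ is uniquely determined by
\[
\int_0^s\frac{d\tau}{v\bigl(\int_{-\tau}^{1-\tau}\rho_o\,dx\bigr)}=t .
\]
Take $r_o\in C_c^\infty$ non negative and equal to $1$ on $[0,1]$. By the implicit function theorem, the translation $s_h$ associated with $\rho_o+hr_o$ is $C^1$ in $h$, with $s_0'<0$. The quotients converge in distributions to $(r_o-s_0'D\rho_o)(\cdot-s_0)$, which is in $L^1$ only if $\rho_o\in W^{1,1}$. The converse is Corollary~\ref{cor:W11}.

For small $h\ne0$, let $g_h(x)=\chi_{[2,3]}(x)\operatorname{sgn}\sin\bigl(\pi x/(s_h-s_0)\bigr)$, so that $\|g_h\|_\cY=1$. Mass located in $[2,3]$ never affects the speed, hence
\[
S_t(\rho_o+hr_o+hg_h)-S_t(\rho_o+hr_o)-S_t(\rho_o+hg_h)+S_t\rho_o=h\bigl(g_h(\cdot-s_h)-g_h(\cdot-s_0)\bigr).
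\]
The right side has $L^1$ norm at least $|h|$, whereas Fr\'echet differentiability would make the left side $o(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ped}]
Write $w=\vartheta\vec v$, with $\vartheta=v(\eta*\rho)$ bounded in $W^{2,\infty}$. Differentiating along the characteristics shows that
\[
(X_{t,s})_*\vec v=\lambda\,\vec v,\qquad\lambda\circ X_{t,s}=\exp\int_s^t(\vec v\cdot\nabla\vartheta)(\tau)\circ X_{\tau,s}\,d\tau .
\]
Both $\lambda$ and $1/\lambda$ are in $W^{1,\infty}$. By~\eqref{eq:Piola}, $\dv(\rho(t)\vec v)$ is in $L^1$ either for all $t$ or for none. Since $G$ is parallel to $\vec v$, \eqref{eq:xi} shows that the shift in Lemma~\ref{lem:h} is $\xi_h=\theta_h\vec v$, where $\theta_h=\xi_h\cdot\vec v$ is bounded and Lipschitz in $(h,x)$.

Assume $\dv(\rho_o\vec v)\in L^1$ and write $\rho$ for $\rho(t)$. Then
\[
\dv(\rho\,\xi_h)=\theta_h\bigl(\dv(\rho\vec v)-\rho\dv\vec v\bigr)+\rho\dv\xi_h
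\]
is a continuous function of $h$ with values in $L^1$. By~\eqref{eq:inh},
\[
\partial_h(\rho_h-\rho)+\dv\bigl((\rho_h-\rho)\xi_h\bigr)=q_h-\dv(\rho\,\xi_h),
\]
so~\eqref{eq:Duh} and Lemma~\ref{lem:lin} give $(\rho_h-\rho)/h\to q_0-\dv(\rho\,\xi_0)$ in $L^1$.

Conversely, choose $r_o\in C_c^\infty$ with $\eta*r_o=1$ near $\spt\rho_o$. By Lemma~\ref{lem:h}, $\theta_0=t\,v'(\eta*\rho_o)+O(t^2)$ there. So for small $t>0$, $\theta_0$ does not vanish near $\spt\rho(t)$. If $S_t$ is differentiable along $r_o$, Theorem~\ref{thm:shift} gives $\dv(\rho(t)\theta_0\vec v)\in L^1$. Multiplying the field $\rho(t)\theta_0\vec v$ by a $W^{1,\infty}$ function equal to $1/\theta_0$ near $\spt\rho(t)$, we get $\dv(\rho(t)\vec v)\in L^1$, and hence $\dv(\rho_o\vec v)\in L^1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

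\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem{Arm} D.~Armbruster, D.~E.~Marthaler, C.~Ringhofer, K.~Kempf and T.-C.~Jo. A continuum model for a re-entrant factory. \emph{Oper. Res.}, 54:933--950, 2006.

\bibitem{BF} B.~Bonnet and H.~Frankowska. Necessary optimality conditions for optimal control problems in Wasserstein spaces. \emph{Appl. Math. Optim.}, 84, 2021.

\bibitem{BM} A.~Bressan and A.~Marson. A variational calculus for discontinuous solutions of systems of conservation laws. \emph{Comm. Partial Differential Equations}, 20:1491--1552, 1995.

\bibitem{CCS} M.~Colombo, G.~Crippa and L.~V.~Spinolo. On multidimensional nonlocal conservation laws with $BV$ kernels. arXiv:2408.02423, 2024.

\bibitem{CHM} R.~M.~Colombo, M.~Herty and M.~Mercier. Control of the continuity equation with a non local flow. \emph{ESAIM Control Optim. Calc. Var.}, 17:353--379, 2011. Statements are numbered as in the February 2009 preprint, arXiv:0902.2623.

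\bibitem{CL} R.~M.~Colombo and M.~L\'ecureux-Mercier. Nonlocal crowd dynamics models for several populations. \emph{Acta Math. Sci. Ser. B}, 32:177--196, 2012.

\bibitem{FGIZ} J.~Friedrich, S.~G\"ottlich, E.~Iacomini and F.~Ziegler. Uncertainty quantification for nonlocal traffic flow: sensitivity analysis and polynomial chaos methods. arXiv:2612.09910, 2026.

\bibitem{GKLW} M.~Gr\"oschel, A.~Keimer, G.~Leugering and Z.~Wang. Regularity theory and adjoint-based optimality conditions for a nonlinear transport equation with nonlocal velocity. \emph{SIAM J. Control Optim.}, 52:2141--2163, 2014.

\bibitem{GHL} P.~Gwiazda, S.~C.~Hille and K.~{\L}yczek. Existence and differentiability in parameter of the measure solution to a perturbed non-linear transport equation. arXiv:2007.01631, 2020.

\bibitem{KP} A.~Keimer and L.~Pflug. Existence, uniqueness and regularity results on nonlocal balance laws. \emph{J. Differential Equations}, 263:4023--4069, 2017.

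\end{thebibliography}

\end{document}
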